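\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\ensuremath{\mathtt{ALG}}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Cm}{C_{\mathtt m}}
\newcommand{\Dm}{D_{\mathtt m}}
\newcommand{\Sm}{S_{\mathtt m}}
\newcommand{\hist}{\mathcal{H}}

\title{A Simple Reduction for Truthful Scheduling\\ of Uncertain Cloud Workloads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babaioff, Lempel, Lucier, Menache, Slivkins and Wong reduced truthful online scheduling of jobs with random arrival times and durations to a relaxed problem in which supply constraints hold only in expectation. We give a short proof of their theorem. Our mechanism never corrects the relaxed algorithm. It admits a job if $\lceil 1/\eps\rceil$ random completions of the past all leave room for it, a test that ignores the job's own report. The only outside tool in the analysis is Chernoff's bound for independent variables. The supply requirement and the guarantees are unchanged, fewer simulations are needed, and the relaxed algorithm no longer has to be robust. We also derive the logarithmic and constant competitive ratios directly, and improve the constant to $1+O(\eps)$.
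\end{abstract}

\section{Introduction}

A cloud platform can use its machines better when it knows what is coming. For recurring workloads, such as the retraining of machine learning models, it often has a rough idea. Babaioff et al.~\cite{source} model this by letting each customer announce a job in a \emph{statement of work} (SoW). The SoW gives the number of nodes needed, the value of each completion time, and a distribution of the arrival time and duration. A scheduler that relies on such announcements meets three difficulties.

\smallskip
\noindent$\bullet$ \emph{Overbooking.} Bookings that fit on average will occasionally not fit, and then some job must be dropped.

\smallskip
\noindent$\bullet$ \emph{Informed customers.} A customer who sees congestion building up may misreport in order to obtain a safer slot.

\smallskip
\noindent$\bullet$ \emph{Feedback.} If the scheduler steers customers to safer slots itself, then later bookings depend on earlier realizations, and loads are no longer sums of independent variables.

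\smallskip
The mechanism of~\cite{source} does steer, and most of its analysis deals with the consequences. It estimates a failure probability for every slot, rounds the small estimates to zero, and overrules an underlying pricing algorithm when the rest affect a decision. That algorithm must be robust to being overruled, and the loads are controlled by a martingale inequality. Can incentives be protected without creating the feedback?

\subsection{Our Contributions and Techniques}

\xhdr{A Reduction Without Feedback.}
They can, and this gives a short proof of the main theorem of~\cite{source} (Theorems~1.1 and~4.1 there). Below, $\Cm$ bounds the number of nodes per job, $H$ bounds values, and $\Sm$ bounds the lifetime of a job.

\begin{theorem}[Informal]
Let \alg{} be a posted-price algorithm that is $\alpha$-competitive when supply constraints need only hold in expectation. With $\Omega(\Cm\eps^{-2}\log(\eps^{-1}+\Sm))$ nodes, it can be turned into an $O(\eps H)$-truthful, $\alpha(1+O(\eps))$-competitive mechanism for the original problem.
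\end{theorem}

We let \alg{} plan every job undisturbed. When a job is submitted, we sample $k=\lceil1/\eps\rceil$ scenarios for the earlier jobs, and we admit the job if all of them leave room for it throughout its lifetime. Given the history, the true outcome is one more scenario with the same law. Both guarantees follow from this.
\begin{itemize}
\item A lie can help only if the true scenario is overloaded and the $k$ sampled ones are not. By symmetry this has probability at most $1/(k+1)$, after any history.
\item A job loses its planned value only if one of the $k+1$ scenarios is overloaded. Averaged over histories, each scenario is a draw from the prior, under which loads are independent. So Chernoff's bound applies.
\end{itemize}
Our mechanism belongs to the framework of~\cite{source}, but it is not their Algorithm~2, which we do not analyze. It needs no robustness assumption, and it runs $\lceil 1/\eps\rceil$ simulations per job where theirs runs $O(\eps^{-2}\log(\eps^{-1}\Dm\Sm))$. Here $\Dm$ bounds durations.

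\xhdr{Online Mechanisms from the Reduction.}
We also prove the two applications in~\cite{source} (Theorem~1.2 there). Without the robustness requirement, ordinary dual prices suffice in the stochastic variant, so the decomposition theorem of~\cite{cmt} is not needed.

\begin{theorem}[Informal]
With enough nodes, there are $O(\eps H)$-truthful mechanisms with ratio $O(\log(\Dm H))$ for adversarial SoWs of value density at least $1/\Dm$, and with ratio $1+O(\eps)$ for stochastic SoWs. If durations are revealed on arrival, the benchmark is the optimum in hindsight and the mechanisms can be made exactly truthful. Otherwise the benchmark chooses start times without seeing durations.
\end{theorem}

At three points the wording of~\cite{source} says more than its proofs establish: the definition of truthfulness, the benchmark for hidden durations, and the normalization of values in the adversarial variant. We state the version we use at each point. Appendix~\ref{app:examples} shows that the literal claims of~\cite{source} fail in all three cases.

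\subsection{Related Work}

\xhdr{Scheduling under uncertainty.}
The model, the relaxed problem, launch plans and last-in-first-out eviction are all due to Babaioff et al.~\cite{source}, as is the observation behind Lemma~\ref{lem:lifo}. We know of no other proof of their reduction. Goyal, Iyengar and Udwani~\cite{giu} allocate reusable resources by following a relaxed algorithm that never sees realized durations. We use \alg{} in the same way, but must also deal with incentives. Reductions to constraints that hold in expectation are standard in Bayesian mechanism design~\cite{alaei}.

\xhdr{Sampled constraints.}
Checking a few random scenarios in place of a chance constraint is the scenario approach of Calafiore and Campi~\cite{cc}, and our $1/(k+1)$ bound is the simplest case of its symmetry argument. What we add is a test of this kind that does not depend on the report, so that it gives incentives while leaving the plans untouched.

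\xhdr{Online pricing.}
Prices exponential in the load come from online routing~\cite{aap} and were used for truthful allocation in~\cite{bgn}. Chawla et al.~\cite{stability} price time slots by the dual of an expected linear program and break ties by its primal solution. Section~\ref{sec:schedulers} adapts these two known schemes.

\section{The Model}\label{sec:model}

We work in the model of~\cite{source}. There are $C$ identical nodes, and time is divided into rounds. Job $j$ is \emph{born} in round $b_j$. We write $i\prec j$ if $i$ is born before $j$, with ties broken in a fixed order. At birth, agent $j$ reports its SoW $(V_j,c_j,P_j)$, possibly falsely.

The job's \emph{requirement} $\omega_j=(a_j,d_j)$ consists of an arrival time $a_j\ge b_j$ and a duration $d_j\geq1$. It is drawn from the finitely supported distribution $P_j$, independently of the other jobs. On arrival the platform sees the \emph{observation} $o_j=(a_j,\sigma(a_j,d_j))$, for a fixed signal function $\sigma$. It learns more about $d_j$ only by running the job. We say that \emph{durations are revealed} if $\sigma(a,d)=d$.

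A job started in round $s\ge a_j$ needs $c_j$ nodes in each of the rounds $s,\dots,s+d_j-1$. It is then worth $V_j(s+d_j)$, where $V_j$ is non-increasing and $V_j(\infty)=0$. A job that is never started, is evicted, or gets too few nodes is worth nothing. Utility is value minus payment, and agents are risk-neutral.

The birth times and SoWs form the \emph{birth sequence}, and an instance is a distribution over birth sequences. In the \emph{adversarial variant} the sequence is fixed and unknown. In the \emph{stochastic variant} the SoW of job $j$ is drawn independently from a known, finitely supported distribution $F_j$, and an adversary who sees the SoWs then chooses the birth times. Welfare is the total value obtained. The \emph{offline benchmark} is the expected welfare of the best schedule in hindsight. A mechanism is \emph{$\alpha$-competitive} if its expected welfare is at least a $1/\alpha$ fraction of this.

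Let $\hist_j$ be the history of everything the platform has seen and done before it handles job $j$. A mechanism is \emph{$\eta$-truthful} if, for all reports of the others and every $\hist_j$, no misreport raises the expected utility of $j$ by more than $\eta$. The expectation is over $\omega_j\sim P_j$, the mechanism's remaining coins, and the unobserved part of the other requirements, which follow their reported distributions. A mechanism is \emph{ex post truthful} if no misreport helps even when all other requirements are fixed in advance.

\begin{remark}\label{rem:truth}
The first notion is the one proved in~\cite[Appendix~B]{source}, whose failure probabilities are averages over the other jobs, given the history. The definition in \cite[Section~2]{source} is worded as fixing the other jobs' requirements, but the mechanism there does not satisfy that wording (Example~\ref{ex:expost}). Corollary~\ref{cor:expost} achieves it for both applications when durations are revealed.
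\end{remark}

\xhdr{Technical assumptions.}
All SoWs, true or reported, satisfy $1\le c_j\le\Cm$, $d_j\le\Dm$, $V_j(\cdot)\in\{0\}\cup[1,H]$ and $V_j(b_j+\Sm)=0$. We take $\Dm\le\Sm$, as in \cite[Appendix~A]{source}, where $\Sm$ bounds the time from birth to completion. There are finitely many jobs, and time runs until all are done. Throughout, $0<\eps\le1/2$ and $k=\lceil1/\eps\rceil$.

\section{The General Framework}

Our mechanism is Algorithm~\ref{alg:main}. This section explains its parts and proves the incentive guarantee, which needs no assumption on supply.

\begin{algorithm}[t]
\caption{Scheduling with an admission test}\label{alg:main}
\For{each round $t$}{
  \For{each job $j$ born in round $t$}{
    Let \alg{} post its menu $\pi_j$\;
    Draw $k$ scenarios, and admit $j$ if and only if $B_j$ occurs in none of them\;
    Whether or not $j$ is admitted, pass its SoW to \alg{} and record the plan $L_j$\;
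  }
  \While{the active jobs due to run in round $t$ demand more than $C$ nodes}{
    Remove the latest-born active job\;
  }
  Run the active jobs due in round $t$\;
  Charge each job $j$ that completes $\pi_j(L_j(o_j),c_j,d_j)$; other jobs pay nothing\;
}
\end{algorithm}

\xhdr{Prices and launch plans.}
A \emph{launch plan} $L$ for job $j$ maps each observation $o=(a,\sigma)$ to a start time in $[a,b_j+\Sm]$, or to $\infty$ (do not run). A \emph{menu-based} algorithm \alg{} sees only the birth sequence, one job at a time. Before reading the SoW of $j$ it posts prices $\pi_j(s,c,d)\in[0,\infty]$, non-decreasing in $c$, with $\pi_j(\infty,c,d)=0$. It then chooses a plan $L_j$ that maximizes
\begin{equation}\label{eq:U}
U_j(L)=\E_{\omega_j\sim P_j}\bigl[V_j(L(o_j)+d_j)-\pi_j(L(o_j),c_j,d_j)\bigr]
\end{equation}
for the reported SoW. Ties may be broken in any way, including at random. The plan that never runs shows that $U_j(L_j)\ge0$.

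\xhdr{Admission.}
The \emph{planned load} of job $j$ in round $t$ is
\[
z_{jt}=c_j\cdot\mathbf 1\{L_j(o_j)\le t<L_j(o_j)+d_j\}.
\]
It is defined even if $j$ is rejected or evicted. It vanishes outside the \emph{window} $W_j=[b_j,b_j+2\Sm)$. The \emph{overload event} of $j$ is
\begin{equation}\label{eq:B}
B_j=\Bigl\{\,\textstyle\sum_{i\prec j}z_{it}>C-\Cm\ \text{ for some } t\in W_j\Bigr\}.
\end{equation}
It does not involve the report or the requirement of $j$.

A \emph{scenario} redraws each $\omega_i$, $i\prec j$, independently from the reported $P_i$ conditioned on what has been observed about job $i$.\footnote{If the observations contradict the report, use any default rule.} This is exactly the law of $(\omega_i)_{i\prec j}$ given $\hist_j$. Indeed, each action of the mechanism depends only on reports, past observations and coins. So the likelihood of a history is a constant times a product of indicators, each saying that one $\omega_i$ agrees with the observations of job $i$. The $k$ scenarios are drawn independently.

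\xhdr{Cancellations and evictions.}
An admitted job is \emph{active} until it completes or is removed, and it is \emph{due} in the rounds that its plan occupies. Removal is permanent.

\begin{lemma}\label{lem:lifo}
If $j$ is admitted and $B_j$ does not occur, then $j$ runs exactly as planned.
\end{lemma}
\begin{proof}
Suppose $j$ is removed in round $t$ while some of its planned execution remains. Then $t\in W_j$. At that moment $j$ is the latest-born active job and the demand exceeds $C$. Job $j$ demands at most $\Cm$, and each $i\prec j$ demands at most $z_{it}$. Hence $B_j$ occurs.
\end{proof}

\xhdr{Incentives.}
Thus the agent faces either no offer or a plain posted-price menu, unless the test misses an overload.

\begin{theorem}\label{thm:incentives}
For every menu-based \alg, Algorithm~\ref{alg:main} is $2\eps H$-truthful.
\end{theorem}
\begin{proof}
Fix $\hist_j$ and the menu $\pi_j$, and let $q=\Pr[B_j\mid\hist_j]$. Let $U_j$ refer to the true SoW. The admission decision and the event $B_j$ are unaffected by the report of $j$ and independent of $\omega_j$. We condition on both.
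\begin{enumerate}
\item \emph{Job $j$ is rejected.} Every report gives utility $0$.
\item \emph{Job $j$ is admitted and $B_j$ does not occur.} By Lemma~\ref{lem:lifo}, the truth gives expected utility $\max_L U_j(L)\ge0$. Reporting fewer than $c_j$ nodes gives no value. Any other report leads to some plan $L$ and gives at most $U_j(L)$, since prices are non-decreasing in $c$.
\item \emph{Job $j$ is admitted and $B_j$ occurs.} No report gives more than $H$. Under the truth, the expected payment is at most the expected price of $L_j$, which is at most $H$ because $U_j(L_j)\ge0$. So a lie gains at most $2H$.
\end{enumerate}
The last case has probability $q(1-q)^k$. This is the probability that, among $k+1$ independent trials with success probability $q$, a specified one is the only success. It is therefore at most $1/(k+1)\le\eps$.
\end{proof}

\xhdr{Computation.}
Each job costs one step of \alg{} and $k$ simulations. A simulation draws one requirement for each job born in the last $2\Sm$ rounds and adds up the loads over $W_j$. The overhead $O(\eps^{-2}\log(\eps^{-1}\Dm\Sm))$ stated in~\cite{source} is likewise a count of simulations; see Appendix~F there.

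\section{Reduction Approach}

From now on, reports are truthful.

\subsection{The Relaxed Problem}

For a fixed plan $L_j$, let
\[
v_j=\E_{\omega_j}[V_j(L_j(o_j)+d_j)],\qquad x_{jt}=\E_{\omega_j}[z_{jt}].
\]
In the \emph{relaxed problem} with supply $C'$, plans are chosen online and irrevocably. They must always satisfy $\sum_jx_{jt}\le C'$ for every $t$. The \emph{value} of an algorithm is $\E[\sum_jv_j]$.\footnote{In~\cite{source}, a job is split into one fractional task for each $(a,d)$, with weight $P_j(a,d)$. Values, loads and prices scale with the weight (for prices, this is what their Claim~4.2 uses). Summing over tasks gives our $v_j$, $x_{jt}$ and~\eqref{eq:U}.}

The benchmark $\opt(C')$ knows the birth sequence, may choose the start time of each job as a randomized function of $\omega_j$, and respects the supply $C'$ in expectation. It is the largest expected value attainable in this way. An algorithm is \emph{$\alpha$-competitive} for the relaxed problem if its value is at least $\opt(C')/\alpha$. We define $\opt_\sigma(C')$ similarly, except that start times may depend only on $o_j$. The two benchmarks coincide when durations are revealed. We have
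\begin{equation}\label{eq:bench}
\opt((1-\eps)C)\ \ge\ (1-\eps)\,\opt(C)\ \ge\ (1-\eps)\cdot(\text{offline benchmark}).
\end{equation}
For the first inequality, discard each job with probability $\eps$; this works for $\opt_\sigma$ too. For the second, give job $j$ the law of its start time in the hindsight optimum, conditioned on the birth sequence and $\omega_j$.

\subsection{Reduction to the Relaxed Problem}

Our supply condition is
\begin{equation}\label{eq:supply}
C\ \ge\ 24\,\Cm\,\eps^{-2}\ln(6\Sm/\eps^2).
\end{equation}
The right side is $O(\Cm\eps^{-2}\log(\eps^{-1}+\Sm))$, as in~\cite{source}.

\begin{theorem}\label{thm:reduction}
Assume~\eqref{eq:supply}, and let \alg{} be a menu-based algorithm for the relaxed problem with supply $C'=(1-\eps)C$. Then Algorithm~\ref{alg:main} is $2\eps H$-truthful, and on every instance its expected welfare is at least $1-\eps$ times the value of \alg. In particular, if \alg{} is $\alpha$-competitive on an instance, then the mechanism is $\alpha/(1-\eps)^2=\alpha(1+O(\eps))$-competitive on that instance.
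\end{theorem}

A robustly $\alpha$-competitive algorithm in the sense of~\cite{source} is $\alpha$-competitive: take the adversary that never intervenes. So our hypothesis is weaker than theirs. They run \alg{} with supply $(1-\eps/10)C$, which corresponds to applying our theorem with $\eps/10$.

\subsection{Proof of Theorem~\ref{thm:reduction}}

Incentives are covered by Theorem~\ref{thm:incentives}. For welfare, the point is that \alg{} sees no realizations. We may therefore fix all plans in advance, and the $\omega_i$ remain independent with laws $P_i$.

\begin{lemma}\label{lem:loss}
Condition on the birth sequence and on the coins of \alg. The expected value obtained by job $j$ is at least $\bigl(1-\frac2\eps\Pr[B_j]\bigr)v_j$.
\end{lemma}
\begin{proof}
Given $\hist_j$, each scenario is overloaded with probability $\Pr[B_j\mid\hist_j]$. The extra conditioning does not change this, since it reveals nothing further about the requirements. Averaging over $\hist_j$, each scenario is overloaded with probability $\Pr[B_j]$. So the event that $j$ is rejected or $B_j$ occurs has probability at most $(k+1)\Pr[B_j]\le\frac2\eps\Pr[B_j]$. This event is independent of $\omega_j$, and outside it $j$ runs as planned by Lemma~\ref{lem:lifo}.
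\end{proof}

We use Chernoff's bound in the following form~\cite[Chapter~1]{dp}. If $X$ is a sum of independent $[0,1]$-valued variables, $\E X\le\mu$ and $0<\delta<1$, then $\Pr[X>(1+\delta)\mu]\le e^{-\delta^2\mu/3}$.

\begin{lemma}\label{lem:chernoff}
Assume~\eqref{eq:supply}. If $Z$ is a sum of independent $[0,\Cm]$-valued variables and $\E Z\le(1-\eps)C$, then $\Pr[Z>C-\Cm]\le\eps^2/(6\Sm)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:supply}, $C-\Cm\ge(1-\eps/2)C\ge(1+\eps/2)(1-\eps)C$. Apply Chernoff's bound to $Z/\Cm$ with $\delta=\eps/2$ and $\mu=(1-\eps)C/\Cm\ge C/(2\Cm)$. The probability is at most $\exp(-\eps^2C/(24\Cm))\le\eps^2/(6\Sm)$.
\end{proof}

Now condition as in Lemma~\ref{lem:loss}. For each $t$, the loads $z_{it}$ are independent and $\sum_i x_{it}\le(1-\eps)C$. Lemma~\ref{lem:chernoff} and a union bound over the $2\Sm$ rounds of $W_j$ give $\Pr[B_j]\le\eps^2/3$. By Lemma~\ref{lem:loss}, job $j$ obtains expected value at least $(1-\eps)v_j$. Sum over $j$ and remove the conditioning. The last claim of the theorem follows from~\eqref{eq:bench}.\qed

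\section{Menu-Based Schedulers}\label{sec:schedulers}

We now supply \alg{} for the two variants. Both algorithms keep a price $p_t$ per node in round $t$, and post
\begin{equation}\label{eq:linear}
\pi_j(s,c,d)=c\,(p_s+\dots+p_{s+d-1}).
\end{equation}
The objective~\eqref{eq:U} separates over observations, so an optimal plan is found by trying every start time for every observation. Both results compare with $\opt_\sigma(C)$, which is at least the offline benchmark when durations are revealed. With hidden durations, no scheduler can compete with the offline benchmark (Example~\ref{ex:hidden}).

\xhdr{Adversarial Variant.}
Let $\rho\in(0,1]$ be a known lower bound on value density. That is, for every job, possible observation $o$ and start time $s$,
\begin{equation}\label{eq:density}
\E[V_j(s+d_j)\mid o]\ \text{ is either $0$ or at least }\ \rho\,c_j\,\E[d_j\mid o].
\end{equation}
Put $\Lambda=\ln(4H\Dm/\rho)$. The algorithm uses the prices
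\begin{equation}\label{eq:exp}
p_t=\tfrac\rho2\,e^{\gamma y_t},\qquad \gamma=4\Lambda/C',
\end{equation}
where $y_t$ is the sum of $x_{it}$ over the jobs planned so far.

\begin{theorem}[adversarial variant]\label{thm:adv}
Assume~\eqref{eq:supply} and $C\ge8\Lambda\Cm$. With the prices~\eqref{eq:exp}, Algorithm~\ref{alg:main} is $2\eps H$-truthful and has expected welfare at least $(1-\eps)^2\,\opt_\sigma(C)/(2+16\Lambda)$.
\end{theorem}

The proof is in Appendix~\ref{app:adv}. The analysis in \cite[Appendix~D]{source} takes the minimum density to be $\rho=1/\Dm$, and then $\Lambda=O(\log(\Dm H))$ is the ratio stated there. With revealed durations, $\rho=1/(\Cm\Dm)$ is always valid. Some dependence on $\rho$ is necessary in the relaxed problem (Example~\ref{ex:density}).

\xhdr{Stochastic Variant.}
Here the prices are fixed. They are the dual variables of the linear program in which supply constraints also average over the $F_j$. Ties are broken according to the primal solution.

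\begin{theorem}[stochastic variant]\label{thm:stoch}
Assume~\eqref{eq:supply}. There is a polynomial-time menu-based \alg{} for which Algorithm~\ref{alg:main} is $2\eps H$-truthful and has expected welfare at least $(1-\eps)^2\,\opt_\sigma(C)$.
\end{theorem}

The proof is in Appendix~\ref{app:stoch}. When durations are revealed, postponing decisions strengthens the incentives in both variants.

\begin{corollary}\label{cor:expost}
If durations are revealed, the ratios of Theorems~\ref{thm:adv} and~\ref{thm:stoch} are attained against the offline benchmark by ex post truthful mechanisms.
\end{corollary}
\begin{proof}
Hold each report until the job arrives. Then pass the job to Algorithm~\ref{alg:main} as newly born, with $P_j$ replaced by the point mass at the observed $(a_j,d_j)$. This preserves the technical assumptions, condition~\eqref{eq:density} and the offline benchmark. In the stochastic variant, the new SoWs are again independent with known distributions. So the welfare bounds apply.

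The requirements of all jobs passed on before $j$ are now known. Hence the admission test evaluates $B_j$ exactly, and the third case in the proof of Theorem~\ref{thm:incentives} never occurs. The other two cases apply to every realization, and the report of $j$ affects nothing before $j$ arrives.
\end{proof}

\section{Conclusions and Future Work}

Incentives require low risk after every history, whereas welfare requires low risk only on average. An admission test that ignores the report converts the second guarantee into the first, and it leaves the planned loads independent.

Two questions remain. Can ex post truthfulness be achieved, with comparable welfare, when durations are hidden? Can the dependence on $\Sm$ be removed from~\eqref{eq:supply}? The results of~\cite{stability} have no such dependence, although their supply requirement grows with the job length.

\appendix

\section{Table of Notation}

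\begin{center}
\begin{tabular}{l|l}
$C$, $C'$ & true supply, and the supply $(1-\eps)C$ given to \alg\\
$b_j$, $(V_j,c_j,P_j)$ & birth time and SoW of job $j$\\
$\omega_j=(a_j,d_j)$, $o_j$ & its requirement, and the observation made on arrival\\
$\pi_j$, $L_j$, $v_j$ & its menu, launch plan and planned expected value\\
$z_{jt}$, $x_{jt}$ & its planned load in round $t$, and the mean of that load\\
$W_j$, $B_j$ & its window and overload event\\
$\Cm$, $\Dm$, $\Sm$, $H$ & bounds on demand, duration, lifetime and value
\end{tabular}
\end{center}

\section{Proof of Theorem~\ref{thm:adv}}\label{app:adv}

Let $A=\sum_jv_j$. We show that the plans respect the supply $C'$ and that $\opt_\sigma(C')\le(2+16\Lambda)A$. Theorem~\ref{thm:reduction} and the first inequality of~\eqref{eq:bench} then finish the proof. Since $C'\ge C/2\ge4\Lambda\Cm$ and $\Lambda>1$, we have $\gamma\Cm\le1$ and $\Cm\le C'/4$.

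\xhdr{Feasibility.}
Let $Y$ be the largest final load, attained in round $t$. The jobs planned while $y_t<C'/4$ contribute at most $C'/4+\Cm\le C'/2$ to it.

Every later job $j$ sees $p_t\ge2H\Dm$. Consider an observation $o$ of positive probability for which $L_j(o)=s$ is finite. The expected price given $o$ is at most $H$, since otherwise $L_j(o)=\infty$ would be better. Hence $\E[z_{jt}\mid o]\le1/(2\Dm)$, while $\E[z_{js}\mid o]=c_j\ge1$. So the pair $(j,o)$ adds to round $t$ at most $1/(2\Dm)$ times what it adds to its starting round $s$. It adds nothing unless $t-\Dm<s\le t$. Each of these $\Dm$ rounds has final load at most $Y$, so the later jobs contribute at most $Y/2$. Thus $Y\le C'/2+Y/2$, that is, $Y\le C'$.

\xhdr{Value.}
We use $e^u-1\le2u$ on $[0,1]$. Planning job $j$ raises $\sum_tp_t$ by
\[
\sum_tp_t(e^{\gamma x_{jt}}-1)\le2\gamma\sum_tp_tx_{jt}\le2\gamma v_j,
\]
where the last step is $U_j(L_j)\geq 0$. So the final prices $p_t^*$ satisfy $\sum_t(p^*_t-\rho/2)\le2\gamma A$.

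Let $v_j^*$ and $x_{jt}^*$ be the expected values and loads in $\opt_\sigma(C')$. We may assume that this solution never uses a start of zero conditional value. Then $v_j^*\ge\rho\sum_tx_{jt}^*$ by~\eqref{eq:density}. Job $j$ could have chosen any plan used by the benchmark, at prices at most $p^*$. Therefore
\[
v_j\ \ge\ U_j(L_j)\ \ge\ v_j^*-\sum_tp_t^*x_{jt}^*\ \ge\ \tfrac12v_j^*-\sum_t(p_t^*-\rho/2)\,x_{jt}^*.
\]
Summing over $j$ and using $\sum_jx^*_{jt}\le C'$ gives
\[
A\ \ge\ \tfrac12\opt_\sigma(C')-2\gamma C'A\ =\ \tfrac12\opt_\sigma(C')-8\Lambda A.\qed
\]

\section{Proof of Theorem~\ref{thm:stoch}}\label{app:stoch}

\xhdr{The algorithm.}
Let $u=(j,\theta,o)$ range over the jobs $j$, the SoWs $\theta=(V,c,P)$ in the support of $F_j$, and the observations $o=(a,\sigma)$ possible under $P$. Let $w_u=F_j(\theta)\Pr_P[o]$. For each $s\ge a$ with $V(s+1)>0$, define
\[
r_{us}=\E_P[V(s+d)\mid o],\qquad \ell_{ust}=c\,\Pr\nolimits_P[s\le t<s+d\mid o].
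\]
All other start times are worthless. Consider the linear program
\[
\max_{\xi\ge0}\ \sum_{u,s}w_ur_{us}\xi_{us}
\qquad\text{subject to}\qquad
\sum_{u,s}w_u\ell_{ust}\xi_{us}\le C'\ \ \forall t,
\qquad
\sum_s\xi_{us}\le1\ \ \forall u.
\]
It has size polynomial in $\Sm$ and the explicit description of the $F_j$. Averaging the benchmark's solution over birth sequences gives a feasible point. So the optimum is at least $\opt_\sigma(C')\ge(1-\eps)\opt_\sigma(C)$.

Let $\xi$ be optimal, and let $p_t\ge0$ be optimal dual variables of the supply constraints. By linear programming duality, $\xi$ maximizes
\[
\sum_{u,s}w_u\Bigl(r_{us}-\sum_tp_t\ell_{ust}\Bigr)\xi_{us}
\]
subject only to $\xi\geq0$ and $\sum_s\xi_{us}\le1$ for all $u$. This problem separates over $u$. View $\xi_u$ as a distribution on start times, with the leftover mass on $\infty$. It is then supported on choices that maximize conditional utility under the menu~\eqref{eq:linear}.

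Let \alg{} post this menu. When job $j$ reports $\theta$, it draws $L_j(o)$ from $\xi_{(j,\theta,o)}$ for each possible $o$, using fresh coins, and sets $L_j(o)=\infty$ for other $o$. These starts are allowed, because $V(s+1)>0$ forces $s<b_j+\Sm$. A report outside the support of $F_j$ gets any maximizer of~\eqref{eq:U}. This algorithm is menu-based, so Theorem~\ref{thm:incentives} applies.

\xhdr{Welfare.}
The sum $\sum_j\E v_j$ equals the optimum of the program. The supply constraints now hold only on average over the SoWs, so we apply Lemmas~\ref{lem:loss} and~\ref{lem:chernoff} directly. Let $\theta_i$ be the SoW of job $i$. The triples $(\theta_i,L_i,\omega_i)$ are independent across jobs, they determine the $z_{it}$, and $\sum_i\E z_{it}\le C'$ for each $t$.

Condition on a pair $(\theta_j,L_j)$ with $v_j>0$, and fix a finite start time $s$ that $L_j$ uses. Then $s-\Sm<b_j\le s$, whatever the adversary does. Hence $W_j\subseteq(s-\Sm,s+2\Sm)$. So $B_j$ implies that $\sum_{i\ne j}z_{it}>C-\Cm$ in one of these fewer than $3\Sm$ rounds. By Lemma~\ref{lem:chernoff},
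\[
\Pr[B_j\mid\theta_j,L_j]\le\eps^2/2.
\]
Averaging Lemma~\ref{lem:loss} over everything except $(\theta_j,L_j)$ shows that $j$ obtains expected value at least $(1-\eps)v_j$. Taking expectations and summing over $j$ completes the proof.\qed

\section{Three Examples}\label{app:examples}

\begin{example}[The mechanism of~\cite{source} is not approximately truthful ex post]\label{ex:expost}
Let $C$ be large and $H\geq2$, and let all demands and durations be $1$. Each of the first $C$ jobs arrives in round $2$ or round $3$ with equal probability, and is worth $H$ only if run in round $2$. A last job $j$ arrives in round $1$ and is worth $H$ if run in round $1$ or $2$. The menu charges $1$ in round $1$, nothing in round $2$, and $\infty$ afterwards. In the relaxed problem it gives each job its full value, whatever is done to the others, so it meets the hypothesis of \cite[Theorem~4.1]{source}.

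Failure in round $2$ is exponentially unlikely, so its estimate is rounded to zero and $j$ is planned for round $2$. On the realization where all $C$ earlier jobs arrive in round $2$, job $j$ is cancelled. Claiming that only round $1$ is useful would have given it utility $H-1$. The same example applies to Algorithm~\ref{alg:main}.
\end{example}

\begin{example}[Hidden durations defeat the offline benchmark]\label{ex:hidden}
Let $\sigma$ be constant, and let $n$ jobs of demand $1$ arrive in round $1$. Each has duration $1$ with probability $\delta$ and duration $2$ otherwise, with $V_j(2)=1$ and $V_j(3)=0$. A scheduler can start at most $C$ of them in round $1$, so its expected welfare is at most $\delta C$. The offline benchmark tends to $C$ as $n$ grows. Hence no ratio depending only on $H$, $\Dm$ and $\Cm$ is possible. This kind of obstruction is also noted in~\cite{giu}.
\end{example}

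\begin{example}[Density matters]\label{ex:density}
We adapt the usual lower bound for online knapsack~\cite{zcl}. Let $\Cm=2^m$ divide $C'$. For $i=m,m-1,\dots,0$, present a batch of $C'/2^i$ jobs of demand $2^i$ and value $1$, all needing the same single round. Suppose an $\alpha$-competitive algorithm for the relaxed problem accepts $n_i$ jobs of batch $i$ in expectation. The input might stop after batch $i$, so $\sum_{l\ge i}n_l\ge C'/(\alpha2^i)$. Multiplying by $2^i$ and summing over $i$ gives
\[
(m+1)C'/\alpha\ \le\ 2\sum_l2^ln_l\ \le\ 2C'.
\]
Thus $\alpha\ge(m+1)/2$, although $H=\Dm=1$.
\end{example}

\end{document}
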